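\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bs}{\backslash}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\swrz}{\mathcal{S}}
\newcommand{\Whit}{\mathcal{W}}
\newcommand{\Bil}{\mathcal{B}}
\newcommand{\trns}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\expo}{\mathbf{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\WSh}{W_{\operatorname{Sh}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
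\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rankin--Selberg integrals for Speh representations\\ via left and right derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Lapid and Mao on local Rankin--Selberg integrals for Speh representations:
the reduction to the classical integrals, the range of convergence, rationality, the unramified computation,
the functional equation, and the unitary structure on the Shalika model.
Ladder representations and the theory of M\oe glin--Waldspurger are not used.
The proof applies to every irreducible generic inducing representation, over a non-archimedean local field of any characteristic.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local integrals of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} are built from Whittaker functions,
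and so they apply only to generic representations.
Lapid and Mao \cite{LM} extended them to the representations $\Sp(\pi,m)$ of $\GL_{mn}$ attached to irreducible generic
representations $\pi$ of $\GL_n$. For tempered $\pi$ these are the Speh representations.
The Whittaker model is replaced by the Shalika model, also known as the $(n,m)$ model.

Their main result expresses the integral for $\Sp(\pi,m)\times\Sp(\pi',m)$ at $s$ through the classical integrals for
$\pi\times\pi'$ at $s-m+1,\dots,s$. It gives a range of convergence, a common denominator, the unramified value and a functional equation
\cite[Proposition 5.1, Corollaries 5.2 and 5.4]{LM}.
Its companion says that, for approximately tempered $\pi$, integration over the stabilizer of $m$ independent vectors
is an invariant pairing between $\Sp(\pi,m)$ and its contragredient \cite[Propositions 4.1 and 4.3, Corollary 5.5]{LM}.
We reprove both in full, as Theorems \ref{thm: zeta} and \ref{thm: unit}. Each of the three principal steps of the original proof
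is replaced by a simpler one.

The first step is to show that functions in Zelevinsky's degenerate Whittaker model of $\Sp(\pi,m)$ restrict to Whittaker functions of
$\pi\otimes\dots\otimes\pi$, up to a twist. For general $\pi$, this is done in \cite[\S2]{LM} by factoring $\Sp(\pi,m)$ into ladder representations
and analyzing a Jacquet module combinatorially, on the basis of \cite{KL,LMi}.
We look at one block at a time. The blocks before it are removed by highest left derivatives, and the blocks after it
by highest right derivatives. By Zelevinsky's theorem, what remains is a twist of $\pi$.

The second step is the passage to the Shalika model. In \cite[\S3]{LM} it consists of $(m-1)n$ transitions between
degenerate Whittaker models, which are inverted with the help of the multiplicity one theorem of \cite{MW}.
We regard $\GL_{mn}$ as $\GL_n$ over the algebra of $m\times m$ matrices and take one Fourier transform for each column after the first.
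This is an isometry between full spaces of functions, and involves no representation theory.
The existence and uniqueness of the Shalika model come out as a corollary, and the hypothesis of characteristic zero disappears.

The third step is the invariance of the pairing. In \cite[\S4]{LM} it is proved by induction on $m$, applying Bernstein's theorem \cite{B}
to each $\GL_{jn}$. We read it off from the zeta integral at $s=m$, which is a distribution on $m\times mn$ matrices.
The generic case shows that this distribution is invariant under translations of the first row.
The rows play symmetric roles in the Shalika model, so it is a multiple of Haar measure.

The plan of passing through the Zelevinsky model is that of Lapid and Mao, and we keep their short arguments for Lemma \ref{lem: supp},
for the descent to the Levi subgroup and for the functional equation.
Lemma \ref{lem: step} is a form of root exchange \cite{GRS}, arranged along the chain of mirabolic subgroups as in Gelfand--Kazhdan \cite{GK}.
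General comparisons between degenerate Whittaker models and derivatives are due to Gomez, Gourevitch and Sahi \cite{GGS},
and are used in \cite{CFGK} to prove uniqueness of the Shalika model in characteristic zero.
Left and right derivatives were used together by Chan and Savin \cite{CS} in the study of branching laws.
The later papers \cite{AKY,I,K} on integrals of this kind build on the transition map of \cite{LM}.

The paper is arranged as follows. In \S\ref{sec: hom} we apply derivatives to $\Sp(\pi,m)$, and in \S\ref{sec: models} we construct the transition map.
The two theorems are proved in \S\ref{sec: zeta} and \S\ref{sec: unit}. No result of \cite{LM} is assumed.
We quote only the basic facts on derivatives listed in \S\ref{sec: der} and the classical case $m=1$, recalled in \S\ref{sec: classical}.

\section{$m$-homogeneous representations} \label{sec: hom}

\subsection{Notation}
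Let $F$ be a non-archimedean local field, $\OOO$ its ring of integers, $q$ the size of its residue field and $\psi$ a non-trivial character of $F$.
Representations are smooth and complex, and $\pi\abs{\cdot}^s$ is the twist of $\pi$ by $\abs{\det}^s$.
In $\GL_d=\GL_d(F)$, let $N_d$ be the upper unitriangular group, $w_d$ the antidiagonal permutation matrix, and $\theta(g)=w_d\,{}^tg^{-1}w_d$.

Fix $m,n\ge1$. Put $G=\GL_{mn}$, $N=N_{mn}$ and $K=\GL_{mn}(\OOO)$.
Let $P=M\ltimes U$ be the standard parabolic subgroup with $M=\GL_n^m$, let $\delta_P$ be its modulus character, and let $\bar U={}^tU$.
We write elements of $M$ as $l=\diag(g_1,\dots,g_m)$.
Let $\eta\in\Mat_{m,mn}(F)$ have as rows the standard basis vectors $e_n,e_{2n},\dots,e_{mn}$, and put
\[
D=\{g\in G:\eta g=\eta\},\qquad N_D=N\cap D,\qquad \Psi(g)=\psi\Big(\sum_{n\nmid i}g_{i,i+1}\Big).
\]
If $\Psi$ is a character on a unipotent subgroup $H$, let $\CC(H)$ be the space of functions $f$ on $G$ that are right invariant under an open subgroup
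and satisfy $f(hg)=\Psi(h)f(g)$ for $h\in H$. The group $G$ acts on it by right translation.

Spaces of matrices and unipotent groups carry the product, over their free entries, of the self-dual measure on $F$.
Fix Haar measures on $G$ and $\GL_n$, and let $dk$ be the Haar measure on $K$ for which $dg=\delta_P(l)^{-1}du\,dl\,dk$, where $g=ulk$.

Let $\pi$ be an irreducible generic representation of $\GL_n$, with Whittaker model $\Whit^\psi(\pi)$ and central character $\omega_\pi$.
Write $\pi=\tau_1\abs{\cdot}^{c_1}\times\dots\times\tau_t\abs{\cdot}^{c_t}$ with $\tau_i$ square-integrable and $c_i$ real, and put $\expo(\pi)=\min c_i$.
As in \cite{LM}, $\pi$ is \emph{approximately tempered} if $\expo(\pi)+\expo(\pi^\vee)+1>0$. This includes all unitarizable generic $\pi$.

Let $\m\mapsto Z(\m)$ be Zelevinsky's classification by multisegments \cite{Z}. The \emph{$m$-homogeneous} representation attached to $\pi$ is
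\[
\sigma=\Sp(\pi,m)=Z\Big(\sum_\rho\big\{\rho\abs{\cdot}^{\frac{1-m}2},\rho\abs{\cdot}^{\frac{3-m}2},\dots,\rho\abs{\cdot}^{\frac{m-1}2}\big\}\Big),
\]
where $\rho$ runs over the supercuspidal support of $\pi$, with multiplicities. In particular $\Sp(\pi,1)=\pi$.

\subsection{Derivatives} \label{sec: der}
Let $\tau$ be a representation of $\GL_d$. Its right derivative $\tau^{(k)}$ is the representation of $\GL_{d-k}$ obtained from the normalized
Jacquet module of type $(d-k,k)$ by taking coinvariants for a non-degenerate character of $N_k$.
The left derivative ${}^{(k)}\tau$ is defined in the same way from the type $(k,d-k)$. The involution $\theta$ interchanges the two.
We use three standard facts.
\begin{enumerate}
\item[(D1)] \cite[Theorem 8.1]{Z} The highest non-zero right derivative of $Z(\m)$ is $Z(\m^-)$, where $\m^-$ is obtained by deleting the last element of every segment.
\item[(D2)] \cite{GK}, \cite[Theorem 7.10]{Z} We have $Z(\m)\circ\theta\simeq Z(\m)^\vee\simeq Z(\m^\vee)$.
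\item[(D3)] \cite[\S3.5]{BZ} Let $E_i$ consist of the elements of $N_d$ that differ from the identity only in row $i$.
If ${}^{(k)}\tau=0$ for all $k>n$, then $E_n$ acts trivially on the coinvariants of $\tau$ for the character
$\psi(u_{1,2}+\dots+u_{n-1,n})$ of $E_1\cdots E_{n-1}$. These coinvariants are therefore a twist of ${}^{(n)}\tau$.
\end{enumerate}
The last fact is the Bernstein--Zelevinsky filtration, transported by $\theta$, in the case where it has only one step.
By (D1) and (D2), both derivatives of $\sigma$ vanish in orders greater than $n$, and
\begin{equation} \label{eq: der}
\sigma^{(n)}\simeq\Sp(\pi,m-1)\abs{\cdot}^{-\frac12},\qquad {}^{(n)}\sigma\simeq\Sp(\pi,m-1)\abs{\cdot}^{\frac12}.
\end{equation}

\subsection{The Zelevinsky model}

\begin{proposition} \label{prop: Ze}
\begin{enumerate}
\item The space $\Hom_N(\sigma,\Psi)$ is one-dimensional. Thus $\CC(N)$ contains a unique copy of $\sigma$, its \emph{Zelevinsky model}.
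\item For $W$ in this model and $k\in K$, the function
\[
W_k(l)=\delta_P(l)^{-\frac12}\prod_{j=1}^m\abs{\det g_j}^{\frac{m+1}2-j}\cdot W(lk),\qquad l\in M,
\]
belongs to $\Whit^\psi(\pi)^{\otimes m}$.
\item $\Hom_{N_D}(\sigma,\Psi)=\Hom_N(\sigma,\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. In the normalized Jacquet module of $\sigma$ along $P$, take Whittaker coinvariants in every factor of $M$ except the $j$-th.
By transitivity, this amounts to applying to $\sigma$ the $n$-th left derivative $j-1$ times and the $n$-th right derivative $m-j$ times.
By \eqref{eq: der} the result is $\pi\abs{\cdot}^{j-\frac{m+1}2}$.
The space $\Hom_N(\sigma,\Psi)$ is the space of Whittaker functionals on this representation.
This proves the first part, and shows that $W_k$ lies in $\Whit^\psi(\pi)$ as a function of $g_j$ when the other variables are fixed.

Choose a compact open subgroup $K_0\subset\GL_n$ such that $W_k$ is right $K_0^m$-invariant.
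In each variable separately, $W_k$ lies in the finite-dimensional space $E=\Whit^\psi(\pi)^{K_0}$.
Expanding in a basis of $E$, one variable after another, gives $W_k\in E^{\otimes m}$.

The third part is trivial for $m=1$. For $m>1$, note that $N_D$ is generated by the $E_i$ with $n\nmid i$.
By (D3), an $(N_D,\Psi)$-equivariant functional is $E_n$-invariant and factors through a twist of ${}^{(n)}\sigma$.
We conclude by \eqref{eq: der} and induction on $m$.
\end{proof}

\section{The models} \label{sec: models}

\subsection{Matrices over a matrix algebra}
Let $A=\Mat_{m,m}(F)$, and let $\bb$ and $\nn$ be the subalgebras of upper triangular and strictly upper triangular matrices.
They are each other's annihilators under the trace pairing.
We identify $G$ with $\GL_n(A)$ by sending $g$ to the matrix $(g^{ab})$ with
\[
(g^{ab})_{ij}=g_{(i-1)n+a,\,(j-1)n+b},\qquad 1\le a,b\le n,\quad 1\le i,j\le m.
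\]
In the same way $\Mat_{m,mn}(F)$ becomes the space of rows $A^n$. Then
\[
\eta=(0,\dots,0,1),\qquad \Psi(g)=\psi\Big(\sum_a\tr g^{a,a+1}\Big),
\]
and $g\in N$ if and only if $(g-1)^{ab}$ lies in $\bb$ for $a<b$ and in $\nn$ for $a\ge b$.
Let $U'$ be the upper unitriangular subgroup of $\GL_n(A)$.

For $1\le r\le n$ embed $G_r=\GL_r(A)$ in the upper left corner of $G$, and let $\eta_r=(0,\dots,0,1)\in A^r$.
Let $J_r$ be the unipotent group of matrices
\[
\begin{pmatrix}h&*\\0&u\end{pmatrix},\qquad h\in N\cap G_r,\quad u\in\GL_{n-r}(A)\text{ upper unitriangular},
\]
and let $H_r$ be the subgroup defined by $\eta_rh=\eta_r$. Then $\Psi$ is a character of $H_r$, and
\[
H_1=U',\qquad H_n=N_D.
\]

Let $r<n$. For a column $x\in A^r$ put $v(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in G_{r+1}$.
For a row $\xi\in\nn^r$ let $y(\xi)\in G_r$ be the identity matrix with its last row replaced by $\eta_r+\xi$.
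The $y(\xi)$ form a subgroup $Y$ of $H_{r+1}$, with Haar measure $d\xi$, on which $\Psi=1$. We have
\begin{equation} \label{eq: comm}
hv(x)=v(hx)h,\qquad \Psi(v(hx))=\psi(\tr\eta_rhx),\qquad h\in G_r.
\end{equation}
Inside $J_r$, the group $H_{r+1}$ is defined by requiring the first $r$ entries of column $r+1$ to lie in $\bb$.
Hence the $v(x)$, $x\in A^r/\bb^r$, parametrize both $H_{r+1}\bs J_r$ and $(H_r\cap H_{r+1})\bs H_r$.
Likewise the $y(\xi)$ parametrize both $H_r\bs J_r$ and $(H_r\cap H_{r+1})\bs H_{r+1}$. The quotient measures are $dx$ and $d\xi$.

\begin{lemma} \label{lem: step}
For $1\le r<n$, the formula
\[
\trns_rf(g)=\int_{A^r/\bb^r}f(v(x)g)\,\psi(-\tr\eta_rx)\ dx
\]
has a compactly supported integrand and defines an isomorphism $\CC(H_{r+1})\to\CC(H_r)$. It satisfies
\[
\int_{H_r\bs G}\abs{\trns_rf}^2=\int_{H_{r+1}\bs G}\abs{f}^2,
\]
where both sides may be infinite. If $\psi$ has conductor $\OOO$ and $f$ is right $K$-invariant, then $\trns_rf(1)=f(1)$.
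\end{lemma}

\begin{proof}
Let $f\in\CC(H_{r+1})$, fix $g$, and put $\alpha(x)=f(v(x)g)$.
Since $\alpha$ is invariant under translation by a lattice, we have $\alpha(x)=\int\psi(\tr\zeta x)\,d\mu(\zeta)$ for a unique compactly supported
distribution $\mu$ on the space of rows $A^r$.
The equivariance of $f$ under $v(\bb^r)$ forces $\mu$ to be supported on $\eta_r+\nn^r$, where $Y$ acts simply transitively.
For $y\in Y$, \eqref{eq: comm} gives $f(v(x)yg)=\alpha(y^{-1}x)$. So $\alpha$ and $\mu$ are invariant under an open subgroup of $Y$.
Therefore $\mu$ is a Schwartz function times $d\xi$, and $\alpha$ is compactly supported modulo $\bb^r$.
Thus $\trns_rf$ is defined, and it lies in $\CC(H_r)$ because it is an integral over $(H_r\cap H_{r+1})\bs H_r$ against $\Psi^{-1}$.
The substitution $x\mapsto y(\xi)x$ gives
\[
\trns_rf(y(\xi)g)=\int_{A^r/\bb^r}\alpha(x)\,\psi(-\tr\eta_rx)\,\psi(-\tr\xi x)\ dx.
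\]
This is a Fourier transform. Hence $\trns_r$ is injective, and Plancherel's formula, integrated over $g\in J_r\bs G$, gives the equality of norms.

Conversely, let $f_0\in\CC(H_r)$ and put $\phi(\xi)=f_0(y(\xi)g)$. By \eqref{eq: comm},
\begin{equation} \label{eq: row}
f_0(y(\xi)v(x)g)=\psi(\tr(\eta_r+\xi)x)\,\phi(\xi).
\end{equation}
For $x$ near $0$ the left-hand side is $\phi(\xi)$, so $\phi$ is compactly supported.
Hence $f(g)=\int_{\nn^r}f_0(y(\xi)g)\,d\xi$ defines an element of $\CC(H_{r+1})$, and $\trns_rf=f_0$ by \eqref{eq: row} and Fourier inversion.
Finally, suppose that $\psi$ has conductor $\OOO$, $f_0$ is $K$-invariant and $g=1$.
Taking $x$ integral in \eqref{eq: row} shows that $\phi$ is supported on integral $\xi$, where it equals $f_0(1)$. So $f(1)=f_0(1)$.
\end{proof}

\subsection{The Shalika model}
We obtain a norm-preserving isomorphism of $G$-modules
\[
\trns=\trns_1\circ\dots\circ\trns_{n-1}:\CC(N_D)\longrightarrow\CC(U').
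\]
It commutes with multiplication by $\Phi(\eta g)\abs{\det g}^s$ for any $\Phi\in\swrz(\Mat_{m,mn}(F))$, since this function is left $U'$-invariant.
We also write $\trns$ for the complex conjugate map, which belongs to $\psi^{-1}$.
Proposition \ref{prop: Ze} and Frobenius reciprocity give the following.

\begin{corollary} \label{cor: Sh}
The space $\Hom_G(\sigma,\CC(U'))$ is one-dimensional. The copy of $\sigma$ in $\CC(U')$, its \emph{Shalika model}, is the image of the Zelevinsky model under $\trns$.
\end{corollary}

The next lemma (cf.\ \cite[Lemma 3.7]{LM}) identifies $\trns$ with the transition map of Lapid and Mao.

\begin{lemma} \label{lem: supp}
For $W\in\CC(N)$ we have $\trns W(g)=\int_{U'\cap\bar U}W(ug)\,du$, and the integrand is compactly supported.
\end{lemma}

\begin{proof}
Represent $A/\bb$ by strictly lower triangular matrices. Then $\trns W(g)$ is the stated integral, taken one column at a time.
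It remains to check the support, and we may assume $g=1$.
Let $u\in U'\cap\bar U$ with $W(u)\ne0$, and write $u=u_1tk$ with $u_1\in N$, $t=\diag(t_1,\dots,t_{mn})$ and $k\in K$.
The matrix $\eta u_1t=\eta k^{-1}$ is integral, so $\abs{t_i}\le1$ for $n\mid i$.
For $n\nmid i$ the ratio $\abs{t_i/t_{i+1}}$ is bounded, as for any Whittaker function.
So all $\abs{t_i}$ are bounded above. Their product is $1$, hence $t$ stays in a compact set.
Since $\bar U\to N\bs G$ is a closed embedding, so does $u$.
\end{proof}

\section{Local zeta integrals} \label{sec: zeta}

Let $\pi'$ be a second irreducible generic representation of $\GL_n$ and let $\sigma'=\Sp(\pi',m)$.
The models of $\pi'$ and $\sigma'$ are taken with respect to $\psi^{-1}$.
For a function $f$ on $\GL_d$ put $\widehat f(g)=f(w_d\,{}^tg^{-1})$.

\subsection{The classical integrals} \label{sec: classical}
For $V\in\Whit^\psi(\pi)$, $V'\in\Whit^{\psi^{-1}}(\pi')$ and $\phi\in\swrz(F^n)$ let
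\[
Z^{\GL_n}(V,V',\phi,s)=\int_{N_n\bs\GL_n}V(g)V'(g)\phi(e_ng)\abs{\det g}^s\ dg.
\]
We use the following facts. See \cite{JPSS} for (C1) and (C3), \cite[\S2]{JS} for (C2), and \cite[Theorem A]{B} for (C4).
\begin{enumerate}
\item[(C1)] The integral converges absolutely for $\Re s+\expo(\pi)+\expo(\pi')>0$, and it lies in $L(s,\pi\times\pi')\,\mathbb{C}[q^{\pm s}]$.
\item[(C2)] Let $\psi$ have conductor $\OOO$ and let $\GL_n(\OOO)$ have volume $1$. If $V,V'$ are spherical with $V(1)=V'(1)=1$,
and $\phi$ is the characteristic function of $\OOO^n$, then the integral is $L(s,\pi\times\pi')$.
\item[(C3)] With $\widehat\phi(y)=\int\phi(x)\psi(x\,{}^ty)\,dx$,
\[
Z^{\GL_n}(\widehat V,\widehat{V'},\widehat\phi,1-s)=\omega_{\pi'}(-1)^{n-1}\gamma(s,\pi\times\pi',\psi)Z^{\GL_n}(V,V',\phi,s).
\]
\item[(C4)] A bilinear form on $\pi\times\pi^\vee$ that is invariant under the stabilizer of $e_n$ is $\GL_n$-invariant.
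\end{enumerate}
For $V\in\Whit^\psi(\pi)^{\otimes m}$, $V'\in\Whit^{\psi^{-1}}(\pi')^{\otimes m}$ and $\phi\in\swrz((F^n)^m)$ put
\[
Z^M(V,V',\phi;s_1,\dots,s_m)=\int_{(N\cap M)\bs M}V(l)V'(l)\phi(e_ng_1,\dots,e_ng_m)\prod_{j=1}^m\abs{\det g_j}^{s_j}\ dl.
\]
On pure tensors this is a product of $m$ classical integrals.

\subsection{The integrals of Lapid and Mao}
Let $W,W'$ lie in the Zelevinsky models of $\sigma,\sigma'$, and put $\WSh=\trns W$ and $\WSh'=\trns W'$.
By Corollary \ref{cor: Sh} these are arbitrary elements of the Shalika models.
For $\Phi\in\swrz(\Mat_{m,mn}(F))$ define
\[
Z(\WSh,\WSh',\Phi,s)=\int_{U'\bs G}\WSh(g)\WSh'(g)\Phi(\eta g)\abs{\det g}^s\ dg,
\]
and define $Z(W,W',\Phi,s)$ by the same formula with $N_D$ in place of $U'$.

Regard $X\in\Mat_{m,mn}(F)$ as an $m\times m$ matrix with entries $X_{ij}\in F^n$, so that $\nn^n$ consists of the strictly upper triangular $X$.
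For $k\in K$ put
\[
\Phi_k(v_1,\dots,v_m)=\int_{\nn^n}\Phi\big((\diag(v_1,\dots,v_m)+\xi)k\big)\ d\xi,\qquad v_j\in F^n.
\]
This is a Schwartz function. Finally, let $\widehat\Phi(X)=\int\Phi(X')\psi(\tr{}^tX'w_mX)\,dX'$.

\begin{theorem}[Lapid--Mao] \label{thm: zeta}
\begin{enumerate}
\item For $\Re s+\expo(\pi)+\expo(\pi')+1>m$ we have
\begin{equation} \label{eq: main}
Z(\WSh,\WSh',\Phi,s)=Z(W,W',\Phi,s)=\int_KZ^M(W_k,W'_k,\Phi_k;s-m+1,\dots,s)\ dk,
\end{equation}
and all the integrals converge absolutely.
\item $Z(\WSh,\WSh',\Phi,s)$ lies in $\prod_{i=0}^{m-1}L(s-i,\pi\times\pi')\cdot\mathbb{C}[q^{\pm s}]$.
\item Let $\psi$ have conductor $\OOO$, and let $K$ and $\GL_n(\OOO)$ have volume $1$.
If $\WSh,\WSh'$ are $K$-invariant with value $1$ at the identity, and $\Phi$ is the characteristic function of $\Mat_{m,mn}(\OOO)$, then
\[
Z(\WSh,\WSh',\Phi,s)=\prod_{i=0}^{m-1}L(s-i,\pi\times\pi').
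\]
\item As rational functions of $q^s$,
\[
Z(\widehat{\WSh},\widehat{\WSh'},\widehat\Phi,m-s)=\omega_{\pi'}(-1)^{(n-1)m}\prod_{i=0}^{m-1}\gamma(s-i,\pi\times\pi',\psi)\cdot Z(\WSh,\WSh',\Phi,s).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. The map $u\mapsto\eta u$ identifies $N_D\bs N$ with $\eta+\nn^n$.
The block $g_j$ of $l$ acts on the $j-1$ entries $\xi_{ij}$, $i<j$, of $\xi\in\nn^n$. Therefore
\[
\int_{N_D\bs N}\Phi(\eta ulk)\ du=\Phi_k(e_ng_1,\dots,e_ng_m)\prod_j\abs{\det g_j}^{1-j}.
\]
The product $WW'$ is left $N$-invariant, and
\[
\delta_P(l)^{-1}W(lk)W'(lk)=W_k(l)W'_k(l)\prod_j\abs{\det g_j}^{2j-m-1}.
\]
The Iwasawa decomposition now gives the second equality in \eqref{eq: main}, the total exponent of $\abs{\det g_j}$ being $s+j-m$.
The integral over $K$ is a finite sum. The same computation with absolute values proves convergence, by Proposition \ref{prop: Ze} and (C1).

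For the first equality, write $s=z+z'$ with $2\Re z+2\expo(\pi)+1>m$ and $2\Re z'+2\expo(\pi')+1>m$.
Let $\Phi'$ be the characteristic function of the support of $\Phi$, and put
\[
f(g)=W(g)\Phi(\eta g)\abs{\det g}^z,\qquad f'(g)=W'(g)\Phi'(\eta g)\abs{\det g}^{z'}.
\]
By the convergence just proved, applied to $(\pi,\overline\pi)$ and $(\overline{\pi'},\pi')$, both are square-integrable on $N_D\bs G$.
Since $\trns$ preserves norms, $\trns f$ and $\trns f'$ are square-integrable on $U'\bs G$, and
$\int_{U'\bs G}\trns f\cdot\trns f'=\int_{N_D\bs G}ff'$ by polarization. This is the required identity.

2. This follows from \eqref{eq: main} and (C1).

3. By Lemma \ref{lem: step}, $W$ and $W'$ are $K$-invariant with value $1$ at the identity.
So $W_k$ and $W'_k$ are tensor powers of normalized spherical Whittaker functions, and $\Phi_k$ is the characteristic function of $(\OOO^n)^m$. Apply (C2).

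4. The involution $\theta$ preserves $N$ and inverts $\Psi$ on it. By (D2), $\widehat W$ lies in the Zelevinsky model of $\Sp(\pi^\vee,m)$ for $\psi^{-1}$.
Since $\theta$ also preserves $U'\cap\bar U$ and its Haar measure, Lemma \ref{lem: supp} gives $\trns\widehat W=\widehat{\WSh}$.
The same holds for $W'$, so \eqref{eq: main} applies to the left-hand side.

Write $w_{mn}=\diag(w_n,\dots,w_n)w$, where $w$ reverses the order of the $m$ blocks, and put $k'=w\,{}^tk^{-1}$ for $k\in K$.
The character in the definition of $W_k$ is fixed by $\theta$, so
\[
(\widehat W)_k(g_1,\dots,g_m)=W_{k'}(w_n\,{}^tg_m^{-1},\dots,w_n\,{}^tg_1^{-1}),
\]
and likewise for $W'$. A change of variable gives
\[
\widehat\Phi(Xk)=\int\Phi(X'k')\,\psi\Big(\sum_{i,j}X'_{ij}\,{}^tX_{m+1-i,m+1-j}\Big)\ dX'.
\]
By Fourier inversion, integrating over the $X_{ij}$ with $i<j$ sets $X'_{ij}=0$ for $i>j$.
Hence $(\widehat\Phi)_k(v_1,\dots,v_m)$ is the Fourier transform of $\Phi_{k'}$ at $(v_m,\dots,v_1)$.
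Now use \eqref{eq: main} at $m-s$ and reverse the order of the blocks. The $j$-th exponent becomes $1-(s+j-m)$.
Apply (C3) in each block, and note that $k\mapsto k'$ preserves $dk$.
\end{proof}

\section{Unitary structure} \label{sec: unit}

Keep the notation of \S\ref{sec: zeta}. Using a right Haar measure on $D$, put
\[
\Bil(\WSh,\WSh',s)=\int_{U'\bs D}\WSh(p)\WSh'(p)\abs{\det p}^s\ dp,
\]
and define $\Bil(W,W',s)$ in the same way with $N_D$ in place of $U'$.
The map $g\mapsto X=\eta g$ identifies $D\bs G$ with the open set of matrices of rank $m$, and right multiplication by $g$ scales $dX$ by $\abs{\det g}^m$.
So we can normalize the measure on $D$ in such a way that integration in stages reads
\begin{equation} \label{eq: stages}
Z(\WSh,\WSh',\Phi,s+m)=\int_{\eta G}\Bil(\WSh(\cdot\,g),\WSh'(\cdot\,g),s)\abs{\det g}^s\,\Phi(X)\ dX,\qquad X=\eta g.
\end{equation}
Let $K_0\subset G$ be a compact open subgroup fixing $W$ and $W'$, and let $\Phi_0$ be the characteristic function of $\eta K_0$ divided by the volume of this set. Then
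\begin{equation} \label{eq: loc}
Z(\WSh,\WSh',\Phi_0,s+m)=\Bil(\WSh,\WSh',s).
\end{equation}
Both formulas also hold in the Zelevinsky model, and with the integrands replaced by their absolute values.

\begin{theorem}[Lapid--Mao] \label{thm: unit}
\begin{enumerate}
\item For $\Re s+\expo(\pi)+\expo(\pi')+1>0$, the integrals $\Bil(\WSh,\WSh',s)$ and $\Bil(W,W',s)$ converge absolutely and are equal. They are rational in $q^s$.
\item For suitable data, $\Bil(\WSh,\WSh',s)=Z(\WSh,\WSh',\Phi,s)=1$ for all $s$.
\item Let $\pi$ be approximately tempered and let $\pi'=\pi^\vee$. Then $\Bil(\cdot,\cdot,0)$ is a non-zero $G$-invariant pairing, and
\[
Z(\WSh,\WSh',\Phi,m)=\Bil(\WSh,\WSh',0)\,\widehat\Phi(0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. This follows from \eqref{eq: loc} and Theorem \ref{thm: zeta}.

2. We use the cut-off argument of \cite{GK}. Let $D_r$ be the stabilizer of $\eta_r$ in $G_r$.
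Call a pair $(\WSh,\WSh')$ good on a set containing $1$ if, on that set, the product $\WSh\WSh'$ is non-negative, is non-zero at $1$, and vanishes unless $\abs{\det}=1$.
Some pair is good on $D_1=\{1\}$. Suppose that a pair is good on $D_r$ with $r<n$, and let $K_1\subset G_r$ be a compact open subgroup fixing both functions.
Write the characteristic function of $\eta_rK_1$ as $\zeta\mapsto\int\phi(x)\psi(\tr\zeta x)\,dx$ with $\phi\in\swrz(A^r)$,
and replace $\WSh$ by $\int\phi(x)\WSh(\cdot\,v(x))\,dx$.
By \eqref{eq: comm}, this multiplies its restriction to $G_r$ by the characteristic function of $D_rK_1$.
The new pair is good on $G_r$, hence on $D_{r+1}=v(A^r)G_r$.
For a pair that is good on $D_n=D$, the function $\Bil(\WSh,\WSh',s)$ is a positive constant. Rescale and apply \eqref{eq: loc}.

3. The distribution $\Lambda(\Phi)=Z(\WSh,\WSh',\Phi,m)$ is defined by a convergent integral.
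By \eqref{eq: stages}, its density on $\eta G$ is the locally constant function $\eta g\mapsto\Bil(\WSh(\cdot\,g),\WSh'(\cdot\,g),0)$.
We must show that this function is constant, so it suffices to show that $\Lambda$ is translation invariant.

By (C4) and the case $m=1$ of \eqref{eq: stages}, $Z^{\GL_n}(V,V',\phi,1)$ depends on $\phi$ only through $\int\phi$.
At $s=m$ the first exponent in \eqref{eq: main} is $1$. Hence $\Lambda(\Phi)$ depends only on the functions
\[
\int_{F^n}\Phi_k(v_1,v_2,\dots,v_m)\ dv_1,\qquad k\in K.
\]
Here $\Phi(Xk)$ is integrated over the whole first row of $X$. So $\Lambda$ is invariant under translations of the first row.

Let $p\in A$ be a permutation matrix. The element $\iota(p)=\diag(p,\dots,p)$ of $\GL_n(A)$ normalizes $U'$, preserves $\Psi$ on it, and satisfies $\eta\iota(p)=p\eta$.
By Corollary \ref{cor: Sh}, left translation by $\iota(p)$ acts on each Shalika model by a non-zero scalar.
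So permuting the rows multiplies $\Lambda$ by a non-zero scalar.
It follows that $\Lambda$ is invariant under translations of every row, as required. The pairing is non-zero by part 2.
\end{proof}

If $\pi$ is unitarizable then $\overline\pi\simeq\pi^\vee$. Since $\sigma$ is irreducible, we conclude:

\begin{corollary}
For unitarizable generic $\pi$, the form $\int_{U'\bs D}\abs{\WSh}^2=\int_{N_D\bs D}\abs{W}^2$ on $\Sp(\pi,m)$ is positive definite and $G$-invariant.
\end{corollary}

\begin{remark}
The intermediate models of \cite{LM} were not needed above, but the argument covers them too. They belong to groups of the form
\[
U_\lambda=\{g\in G:((g-1)^{ab})_{ij}=0\text{ unless }\lambda_i-\lambda_j>a-b\},\qquad \lambda_1\ge\dots\ge\lambda_m\text{ integers},
\]
on which $\Psi$ is a character. We have $v(x)\in U_\lambda$ exactly when $(x_a)_{ij}=0$ for $\lambda_i-\lambda_j<a-r$.
Defining $y(\xi)$ as before for any row $\xi$, we have $y(\xi)\in U_\lambda$ exactly when $(\xi_a)_{ji}=0$ for $\lambda_i-\lambda_j\ge a-r$.
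These two spaces are each other's annihilators. With them in place of $\bb^r$ and $\nn^r$, and $U_\lambda$ in place of $N$,
the proof of Lemma \ref{lem: step} is unchanged and gives a norm-preserving isomorphism $\CC(U_\lambda\cap D)\to\CC(U')$.
By Lemma \ref{lem: supp} and Fubini's theorem, it sends the function $\int_{U_\lambda\cap\bar U}W(u\,\cdot)\,du$ of the intermediate model to $\WSh$.
It preserves $Z$ and $\Bil$ by the polarization argument and \eqref{eq: loc}.
So Theorem \ref{thm: unit} holds in these models as well, with $U_\lambda\cap D$ in place of $U'$.
\end{remark}

\end{document}
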